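\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Wavepacket neutrino flavor oscillations in time-dependent conformal coupling models:\\ a sharp estimate from the Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the vacuum flavor transition probability of conformally coupled neutrinos from the Dirac equation, with a bound on the error. The spacetime needs no symmetry, the scalar field may depend on time, the coupling may be non-universal and may rotate the mixing matrix, and the wavepacket need not be Gaussian. When the effective masses do not cross, we prove that the probability equals the momentum average of a null-ray probability up to an error of order $\bar m/\bar E+\sigma_x\sqrt{\bar E/T}$. Here $\bar m$ and $\bar E$ are the mass and energy scales, $\sigma_x$ is the size of the wavepacket and $T$ is the time of flight. The bound is uniform in the number of oscillations, and its second term is optimal. It follows that a universal coupling changes the coherence length as well as the oscillation length, contrary to an earlier conclusion. Finally, for any number of flavors, we determine exactly which energy spectra a field-dependent mass matrix can produce along a ray.
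\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}
Many scalar-tensor models of dark energy let matter propagate in a metric $\Omega^2(\phi)g_{\mu\nu}$ that differs from the gravitational metric by a function of a scalar field $\phi$. The chameleon \cite{Chameleon} and the symmetron \cite{Symmetron} are the best-known examples. A fermion of mass $m$ then behaves, in the metric $g_{\mu\nu}$, as a fermion of mass $\Omega m$. Since flavor oscillations measure differences of squared masses, they probe such a coupling, as they do other models of mass-varying neutrinos \cite{MaVaN}.

The existing calculations disagree on the outcome. Working with plane waves and a static field, Mohseni Sadjadi and Yazdani Ahmadabadi found a phase proportional to the integral of $\Omega^2$ along the path \cite{Damped,Screening}, and they use the corresponding phase in their recent work \cite{Teleparallel}. In Ref.\,\cite{Damped} the probabilities do not add up to one. Hammad, Sadeghi and Fleury \cite{HSF} obtained unitary probabilities and treated wavepackets, for radial propagation in a static and spherically symmetric background. Their phase contains the integral of $\Omega$, their coherence length is unaffected by the coupling, and their non-universal phase has a term that grows with energy. They left time-dependent fields aside. Matter effects and spin dynamics were studied later in Refs.\,\cite{Matter,WKB}.

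On the other hand, an evolution equation for flavor along the null geodesics of a general spacetime has long been known from heuristic and formal WKB arguments \cite{Piriz,Cardall}. Gaussian wavepackets have been treated in static spherical metrics \cite{CV,NWPG}, and the dephasing caused by averaging over a time-dependent scalar field has been treated in flat spacetime \cite{Airoldi}. For stationary situations, it is also known that the separation of wavepackets is equivalent to an average over energy \cite{KNW,Stodolsky}. To our knowledge, none of these works bounds the difference between its formula and the solution of the Dirac equation. This difference is not obviously small. The neglected terms in the phase grow with distance, a varying scalar field pushes the mass eigenstates apart, and a time-dependent one changes their energies.

Our first goal is to obtain such a bound without any symmetry or stationarity. Let $\mathcal P$ be the probability given by the Dirac equation, and let $\mathcal P^{\rm ray}$ be the average of the null-ray probability over the initial momenta. For masses that do not cross, we prove that
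\begin{equation}\label{Main}
|\mathcal P-\mathcal P^{\rm ray}|\le C\left(\frac{\bar m}{\bar E}+\sigma_x\sqrt{\frac{\bar E}{T}}\right),
\end{equation}
where $C$ does not depend on the number of oscillations or on the shape of the wavepacket. We also prove that the second term cannot be improved. Our second goal is to find all the transition probabilities that a general coupling can produce. The tools come from semiclassical analysis \cite{Zworski,BolteGlaser,PST,Kato} and from the factorization of lossless filters \cite{Potapov,Vaidyanathan,Haah}. The ray equation and the $\Omega^2$ phase are due to the authors cited above.

The paper is arranged as follows. Section \ref{sec:Setup} sets up the Dirac equation and the ray probability, and Sec.\,\ref{sec:WP} proves Eq.\,(\ref{Main}). In Sec.\,\ref{sec:Two} we specialize to two flavors, compare with Ref.\,\cite{HSF} and show that the estimate is sharp. Section \ref{sec:NonUniv} deals with non-universal couplings. We close with a short discussion, and two calculations are given in the appendices.

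\section{Conformally coupled neutrinos in a general spacetime}\label{sec:Setup}

\subsection{The Dirac equation and the initial state}
Let the $j$-th of $n$ mass eigenstates be coupled to the metric $\Omega_j^2(\phi)g_{\mu\nu}$.\footnote{We use $\hbar=c=1$ and the signature $(-,+,+,+)$. The letters $j,l$ label mass eigenstates and $\alpha,\beta$ label flavors. The flavor basis vectors are $e_\alpha$, and $\|\cdot\|$ is the $L^2$ norm or the operator norm.} After multiplication by $\Omega_j^{3/2}$, its spinor obeys the Dirac equation in the metric $g_{\mu\nu}$ with mass $\Omega_jm_j$. As in Ref.\,\cite{HSF}, the flavor fields are formed from these rescaled spinors with the mixing matrix $U$. They obey
\begin{equation}\label{Dirac}
\left(i\gamma^\mu\nabla_\mu-MP_R-M^\dagger P_L\right)\Psi=0,\qquad M=U\,{\rm diag}(\Omega_jm_j),
\end{equation}
where $P_{L,R}$ are the chiral projectors. We allow $M$ to be any smooth complex $n\times n$ matrix function on spacetime. This includes a mixing matrix that depends on $\phi$.

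Every globally hyperbolic metric can be written in the form \cite{Bernal}
\begin{equation}\label{Metric}
g_{\mu\nu}\dd x^\mu\dd x^\nu=N^2(t,x)\left[-\dd t^2+q_{ik}(t,x)\,\dd x^i\dd x^k\right].
\end{equation}
We assume that one chart $x\in\mathbb R^3$ covers space. The neutrino is produced at the event $A=(0,0)$, where we normalize $N=1$ and $q_{ik}=\delta_{ik}$, and it is detected at the time $T$. From now on lengths and times are measured in units of $T$, and momenta in units of a typical energy $\bar E$. With $\bar m$ a typical mass, we write $NM=\bar m\hat M$ and set
\begin{equation}\label{Scales}
h=\frac{1}{\bar ET},\qquad \eps=\frac{\bar m}{\bar E},\qquad \Phi=\frac{\eps^2}{h}=\frac{\bar m^2T}{\bar E}.
\end{equation}
We take $0<h,\eps\le1$. The parameter $\Phi$ measures the number of oscillations, and it may be arbitrarily large or small. We assume that $q$, $q^{-1}$ and $\hat M$ are bounded, together with each of their derivatives, on $[0,1]\times\mathbb R^3$.

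Let $\Op(a)$ be the Weyl-ordered operator obtained from a function $a(x,p)$ by the substitution $p\to-ih\nabla$. Rescaling $\Psi$ by $N^{3/2}(\det q)^{1/4}$ brings Eq.\,(\ref{Dirac}) to the form
\begin{equation}\label{Chiral}
\begin{aligned}
ih\partial_t\psi_L&=\Op(D+hb_L)\psi_L+\eps\hat M\psi_R,\\
ih\partial_t\psi_R&=\Op(-D+hb_R)\psi_R+\eps\hat M^\dagger\psi_L.
\end{aligned}
\end{equation}
Here $D=-\varsigma^a(q^{-1/2})^i_a\,p_i$, with $\varsigma^a$ the Pauli matrices. The Hermitian $2\times2$ matrices $b_{L,R}(t,x)$ come from the spin connection. They are bounded with all their derivatives and do not act on flavor, and we need nothing else about them. The evolution (\ref{Chiral}) is unitary. We also write
\begin{equation}
\lambda=(q^{ik}p_ip_k)^{1/2},\qquad D=\lambda(2\Pi-1),
\end{equation}
so that $\Pi(t,x,p)$ projects on the positive-energy spinors of the massless left-handed equation.

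The initial state is left-handed and has flavor $\alpha$:
\begin{equation}\label{Initial}
\psi_R(0)=0,\qquad \psi_L(0)=\psi_0\otimes e_\alpha,\qquad \psi_0(x)=\int\frac{\dd^3p}{(2\pi h)^{3/2}}\,e^{ip\cdot x/h}f(p).
\end{equation}
The two-spinor $f$ is normalized, vanishes outside the shell $\frac12\le|p|\le2$, and satisfies $\Pi(0,0,p)f=f$. It is otherwise arbitrary, provided that the root-mean-square size of the wavepacket is finite:
\begin{equation}\label{Size}
\sigma=\frac{\sigma_x}{T}=\|x\psi_0\|=h\|\nabla f\|\ge\frac{3h}{4}.
\end{equation}
The last inequality is the uncertainty principle. We use it throughout to absorb errors $O(h)$ into $O(\sigma)$.

Let $0\le\chi(x)\le1$ be the acceptance of the detector, a smooth function with bounded derivatives. The probability of detecting the flavor $\beta$ is
\begin{equation}\label{Exact}
\mathcal P_{\alpha\to\beta}=\int\dd^3x\,\chi(x)\,|\psi_{L,\beta}(1,x)|^2.
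\end{equation}
The choice $\chi=1$ gives the total probability. Because propagation is causal, altering the background outside the future of a fixed ball around the source changes $\mathcal P$ by $O(\sigma)$ only. Our assumptions therefore also cover propagation outside a Schwarzschild black hole.

\subsection{Plane waves along null rays}
Let $F_t$ be the Hamiltonian flow of $\lambda$ from time $0$ to time $t$. Its trajectories are the null geodesics. Along the one that leaves $A$ with momentum $p$, define a unitary flavor matrix $S$, equal to $1$ at $A$, by
\begin{equation}\label{Ray}
i\frac{\dd S}{\dd t}=\Phi\,\frac{\hat M\hat M^\dagger}{2\lambda}\,S,\qquad\text{that is,}\qquad i\frac{\dd S}{\dd s}=\frac12MM^\dagger S.
\end{equation}
The second form, written in physical units, is the equation of Refs.\,\cite{Piriz,Cardall}. In it $s$ is the affine parameter for which $\dd x^\mu/\dd s$ is the four-momentum. It is the same in all conformal frames, since $g\to\Omega^2g$ entails $M\to M/\Omega$ and $\dd s\to\Omega^2\dd s$.

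Let $B$ be the event reached by the ray at $t=1$, let $x_B(p)$ be its position, and let $S(p)$ be the value of $S$ there. The ray probability is
\begin{equation}\label{Pray}
\mathcal P^{\rm ray}_{\alpha\to\beta}=\int\dd^3p\,|f(p)|^2\,\chi\big(x_B(p)\big)\,|S_{\beta\alpha}(p)|^2.
\end{equation}
The rays are allowed to cross and to form caustics.

We say that the masses \emph{do not cross} if the eigenvalues of $\hat M\hat M^\dagger$ satisfy, everywhere,
\begin{equation}\label{Gap}
\hat m_{j+1}^2-\hat m_j^2\ge c_0>0.
\end{equation}
For a universal coupling with distinct masses, this holds as soon as $N\Omega$ is bounded away from zero.

\section{Conformally coupled wavepacket neutrinos}\label{sec:WP}
We now compare Eqs.\,(\ref{Exact}) and (\ref{Pray}). The constants $C$, and those implied by $O(\cdot)$, depend only on $n$, on the bounds on $q$, $q^{-1}$, $\hat M$, $\chi$ and their derivatives, and on $c_0$ where Eq.\,(\ref{Gap}) is used. They never depend on $h$, $\eps$ or $f$.

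By a \emph{symbol} we mean a smooth matrix function of $(x,p)$ each of whose derivatives is bounded uniformly in $t$, $h$ and $\eps$. We use the following standard facts (Ref.\,\cite{Zworski}, Chap.\,4). For symbols $a$ and $b$, the operator $\Op(a)$ is uniformly bounded, $\Op(a)^\dagger=\Op(a^\dagger)$, and
\begin{equation}\label{Product}
\Op(a)\Op(b)=\Op\Big(ab+\frac{h}{2i}\{a,b\}\Big)+O(h^2),\qquad [x^i,\Op(a)]=ih\Op(\partial_{p_i}a),
\end{equation}
where $\{a,b\}=\partial_pa\cdot\partial_xb-\partial_xa\cdot\partial_pb$. The product rule also holds when one factor is $D$ and the other is supported in a shell $c\le|p|\le1/c$. Since $|\dot p|\le C|p|$ along the rays, composition with $F_t^{\pm1}$ preserves the class of symbols supported in shells.

Next, write $a(x,p)=a(0,p)+x^ia_i(x,p)$ with $a_i=\int_0^1(\partial_{x^i}a)(ux,p)\,\dd u$. Because $\Op(x^ia_i)=\Op(a_i)x^i+O(h)$, we have
\begin{equation}\label{Freeze}
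\|\Op(a)v-a(0,p)v\|\le C\big(\|xv\|+h\|v\|\big).
\end{equation}
Here and below, a function of $p$ alone acts by multiplication in momentum space, where $x=ih\nabla_p$.

Finally, we use Duhamel's estimate repeatedly. If $H(t)$ is self-adjoint, $i\partial_tv=Hv$ and $i\partial_tv'=Hv'+r$, then $\|v-v'\|$ is at most its initial value plus $\int\|r\|\dd t$. We call $r$ the residual of $v'$.

\subsection{Eliminating the right-handed fields and the massless motion}
Let $V(t)$ be the massless propagator, defined by $ih\partial_tV=\Op(D+hb_L)V$ and $V(0)=1$. For any symbol $a$ that is supported in a shell and acts on flavor only, we have
\begin{equation}\label{Egorov}
\Op\big((a\circ F_t^{-1})\,\Pi\big)\,V(t)=V(t)\Op(a\,\Pi_0)+O(h),
\end{equation}
where $\Pi_0$ is $\Pi$ at $t=0$. This is a case of Egorov's theorem for systems \cite{BolteGlaser}, and Appendix \ref{app:Egorov} contains a proof.

Choose smooth real cutoffs $\zeta(p)$ and $\eta(p)$, supported in shells, with $\zeta=1$ for $\frac12\le|p|\le2$ and $\eta=1$ near the support of $\zeta$. Define the flavor matrices
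\begin{equation}\label{Kdef}
\omega=(\lambda^2+\eps^2\hat M\hat M^\dagger)^{1/2},\qquad \kappa=\frac{\omega-\lambda}{\eps^2}=\frac{\hat M\hat M^\dagger}{\lambda+\omega},\qquad K=\eta\,(\kappa\circ F_t),
\end{equation}
and let $v(t)$ solve the reduced equation
\begin{equation}\label{Reduced}
i\partial_tv=\Phi\Op(K)\,v,\qquad v(0)=\psi_0\otimes e_\alpha.
\end{equation}
We keep the full square root $\omega$ so that this step is valid for every $\Phi$.

Put $\zeta_t=\zeta\circ F_t^{-1}$ and $u=Vv$, and consider the trial spinors
\begin{equation}
\psi_L'=V\Op(\zeta\Pi_0)v,\qquad \psi_R'=\Op(Y)u,\qquad Y=\eps\hat M^\dagger(\lambda+\omega)^{-1}\zeta_t\Pi.
\end{equation}
Note that $Y/\eps$ is a symbol, and that $ih\partial_tu=\Op(D+hb_L)u+\eps^2V\Op(K)v$. Applying Eq.\,(\ref{Egorov}), then the product rule, and then Eq.\,(\ref{Egorov}) again, we find for any flavor matrix $a$ such that $a\zeta_t$ is a symbol
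\begin{equation}
\Op(a\zeta_t\Pi)\,V\Op(K)v=\Op(a\kappa\zeta_t\Pi)u+O(h).
\end{equation}
The terms of the first equation (\ref{Chiral}) are therefore
\begin{equation}
\big[ih\partial_t-\Op(D+hb_L)\big]\psi_L'=\eps^2\Op(\kappa\zeta_t\Pi)u+O(h\eps^2)=\eps\hat M\psi_R'+O(h\eps^2).
\end{equation}
Using $DY=YD=\lambda Y$, the terms of the second are
\begin{equation}
\begin{aligned}
ih\partial_t\psi_R'&=\Op(Y\omega)u+O(h\eps),\\
\Op(-D+hb_R)\psi_R'&=-\Op(\lambda Y)u+O(h\eps),\\
\eps\hat M^\dagger\psi_L'&=\Op(\eps\hat M^\dagger\zeta_t\Pi)u+O(h\eps).
\end{aligned}
\end{equation}
The leading terms cancel because $Y(\omega+\lambda)=\eps\hat M^\dagger\zeta_t\Pi$. After division by $h$, the residual of the trial spinors is thus $O(\eps)$.

At $t=0$ they differ from the state (\ref{Initial}) by $O(\eps+\sigma)$, by Eq.\,(\ref{Freeze}). Hence $\psi_L=\psi_L'+O(\eps+\sigma)$ on the whole time interval. Inserting this into Eq.\,(\ref{Exact}) and using Eq.\,(\ref{Egorov}) once more, we obtain
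\begin{equation}\label{PReduced}
\mathcal P=\langle v(1),\Op(W)v(1)\rangle+O(\eps+\sigma),\qquad W=\zeta^2\,(\chi\circ F_1)\,\Pi_0\,e_\beta e_\beta^\dagger.
\end{equation}

\subsection{A moderate number of oscillations}
Let $K^0$ be the value of $K$ at $\eps=0$. The identity $\kappa=(\hat M\hat M^\dagger-\eps^2\kappa^2)/2\lambda$ shows that $(K-K^0)/\eps^2$ is a symbol. On the support of $f$, Eq.\,(\ref{Ray}) reads $i\partial_tS=\Phi K^0(t,0,p)S$.

Take $v'=S(t,p)\,v(0)$ as a trial solution of Eq.\,(\ref{Reduced}). Differentiating the ray equation gives $|\nabla_pS|\le C\Phi$, so that $\|xv'\|\le\sigma+Ch\Phi$. By Eq.\,(\ref{Freeze}), the residual of $v'$ is at most $C\Phi(\eps^2+\sigma+h\Phi)$. The same inequality gives $\langle v',\Op(W)v'\rangle=\mathcal P^{\rm ray}+O(\sigma+h\Phi)$ at $t=1$. Since $h\Phi=\eps^2$, we conclude that
\begin{equation}\label{Moderate}
|\mathcal P-\mathcal P^{\rm ray}|\le C\left(\eps+\sigma+\Phi\sigma+h\Phi^2\right).
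\end{equation}
This holds for any mass matrix, with or without crossings. It gives no information once $\Phi$ reaches $h^{-1/2}$, because the terms of order $m^4/E^3$ then change the phase by an amount of order one. We show next that, if the masses do not cross, these terms only affect interference terms that are already small.

\subsection{An arbitrary number of oscillations}
Assume Eq.\,(\ref{Gap}) and $\Phi\ge1$. Write $K=\sum_jK_jQ_j$ and $K^0=\sum_jK_j^0Q_j$, where $Q_j$ is the $j$-th eigenprojector of $\hat M\hat M^\dagger$ at the current position of the ray. In Appendix \ref{app:Adiabatic} we construct flavor symbols $R_j=R_j^{(0)}+\Phi^{-1}R_j^{(1)}+\Phi^{-2}R_j^{(2)}$, supported where $\zeta$ is, such that
\begin{equation}\label{Adiabatic}
i\partial_tR_j-\Phi(K^0-K_j^0)R_j=O(\Phi^{-2}),\qquad Q_jR_j^{(0)}=R_j^{(0)},\qquad \sum_jR_j\big|_{t=0}=\zeta.
\end{equation}
Replacing $K^0-K_j^0$ by $K-K_j$ in the first relation adds only $O(\eps^2)$, since the difference of these two matrices is $O(\eps^2)$ and annihilates $R_j^{(0)}$.

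Let $w_j$ solve the equation with a \emph{scalar} symbol
\begin{equation}\label{Scalar}
i\partial_tw_j=\Phi\Op(K_j)w_j,\qquad w_j(0)=v(0).
\end{equation}
The function $\sum_j\Op(R_j)w_j$ equals $v(0)$ at $t=0$. By Eqs.\,(\ref{Product}) and (\ref{Adiabatic}), its residual in Eq.\,(\ref{Reduced}) is $O(\Phi^{-2}+\eps^2)$. Therefore
\begin{equation}\label{Ijl}
\mathcal P=\sum_{j,l}I_{jl}+O(\eps+\sigma+\Phi^{-2}),\qquad I_{jl}=\langle w_j,\Op(W_{jl})w_l\rangle,\qquad W_{jl}=R_j^\dagger WR_l,
\end{equation}
with everything evaluated at $t=1$.

Duhamel's estimate for the ray equation gives in the same way $S=\sum_jR_j(t,0,p)e^{-i\Phi\Theta_j}+O(\Phi^{-2})$ on the support of $f$, where $\Theta_j(t,p)=\int_0^tK_j^0(t',0,p)\,\dd t'$. Hence
\begin{equation}\label{I0}
\mathcal P^{\rm ray}=\sum_{j,l}I^0_{jl}+O(\Phi^{-2}),\qquad I^0_{jl}=\int\dd^3p\,\rho_{jl}\,e^{i\Phi(\Theta_j-\Theta_l)},
\end{equation}
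where $\rho_{jl}(p)=(f\otimes e_\alpha)^\dagger W_{jl}(0,p)(f\otimes e_\alpha)$. It remains to compare $I_{jl}$ with $I^0_{jl}$.

\paragraph*{Diagonal terms.} Since $K_j$ is scalar, $[\Op(K_j),\Op(W_{jj})]=O(h)$. The expectation value of the fixed operator $\Op(W_{jj})$ in the state $w_j(t)$ thus changes by $O(\Phi h)=O(\eps^2)$ between $t=0$ and $t=1$. Evaluating it at $t=0$ with Eq.\,(\ref{Freeze}), we get
\begin{equation}\label{Diag}
|I_{jj}-I_{jj}^0|\le C(\sigma+\eps^2).
\end{equation}

\paragraph*{Interference terms of the rays.} Let $j\ne l$. Rescaling the initial momentum rescales $\lambda$ and leaves the path of a ray unchanged. At $t=1$ the difference $\Theta_j-\Theta_l$ is therefore homogeneous of degree $-1$ on the support of $f$, and by Eq.\,(\ref{Gap}) it is bounded away from zero. Moreover, $\int(|\rho_{jl}|+|\nabla\rho_{jl}|)\,\dd^3p\le C\sigma/h$ by Eq.\,(\ref{Size}). One integration by parts along $p\cdot\nabla_p$ then gives, for any function $G(p)$,
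\begin{equation}\label{IBP}
\left|\int\dd^3p\,\rho_{jl}\,G\,e^{i\Phi(\Theta_j-\Theta_l)}\right|\le\frac{C\sigma}{h\Phi}\,\sup\big(|G|+|\nabla G|\big).
\end{equation}
In particular, $|I_{jl}^0|\le C\sigma/\eps^2$.

\paragraph*{Interference terms for $h\Phi^2\le1$.} Define a real function $\Gamma_j(t,p)$, vanishing at $t=0$, by
\begin{equation}
\partial_t\Gamma_j=\eps^{-2}(K_j-K_j^0)(t,0,p)+\nabla_xK_j(t,0,p)\cdot\nabla_p\Theta_j.
\end{equation}
It is bounded together with its $p$-derivatives. Take $w_j'=\exp(-i\Phi\Theta_j-ih\Phi^2\Gamma_j)\,v(0)$ as a trial solution of Eq.\,(\ref{Scalar}). It satisfies
\begin{equation}
x\,w_j'=\eps^2(\nabla_p\Theta_j)\,w_j'+O(\sigma+\eps^4).
\end{equation}
Write $K_j=K_j(t,0,p)+x^iK_{j,i}$ as above Eq.\,(\ref{Freeze}). Substituting the last equation and applying Eq.\,(\ref{Freeze}) to $K_{j,i}$, we find
\begin{equation}
\Op(K_j)w_j'=\big[K_j(t,0,p)+\eps^2\nabla_xK_j(t,0,p)\cdot\nabla_p\Theta_j\big]w_j'+O(\sigma+\eps^4).
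\end{equation}
The square bracket equals $\partial_t(\Theta_j+\eps^2\Gamma_j)$. The residual of $w_j'$ is therefore $O(\Phi\sigma+\Phi\eps^4)$, and $\Phi\eps^4=h\Phi^2\eps^2\le\eps^2$.

We may now replace $w_j$ by $w'_j$ in $I_{jl}$, and $\Op(W_{jl})$ by $W_{jl}(0,p)$, at the cost $O(\Phi\sigma+\eps^2)$. What remains of $I_{jl}-I^0_{jl}$ is the integral (\ref{IBP}) with $G=\exp[ih\Phi^2(\Gamma_j-\Gamma_l)]-1$. This function and its gradient are $O(h\Phi^2)$, and so
\begin{equation}\label{Middle}
|I_{jl}-I_{jl}^0|\le C(\Phi\sigma+\eps^2)\qquad(h\Phi^2\le1).
\end{equation}

\paragraph*{Interference terms for larger $\Phi$.} Here we follow the positions of the wavepackets instead of their phases. Define
\begin{equation}
y_j(t,x,p)=\int_0^t\nabla_pK_j(t',x,p)\,\dd t',\qquad X_j=x-\eps^2\Op(y_j).
\end{equation}
By the commutator in Eq.\,(\ref{Product}), the terms containing $\Op(\nabla_pK_j)$ cancel in
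\begin{equation}
\big[i\partial_t-\Phi\Op(K_j)\big]X_jw_j=-\Phi\eps^2\,[\Op(y_j),\Op(K_j)]\,w_j=O(\eps^4).
\end{equation}
Hence, at $t=1$,
\begin{equation}\label{Position}
\Op(y_j)w_j=\eps^{-2}x\,w_j+O(\sigma/\eps^2+\eps^2).
\end{equation}
The displacements $y_j$ of different mass eigenstates are distinct. Indeed, on the support of $\zeta$ the operator $p\cdot\nabla_p$ acts on $K_j$ as $\lambda\partial_\lambda$, which gives
\begin{equation}
p\cdot(y_j-y_l)=\int_0^1\frac{\lambda^2\,(\hat m_l^2-\hat m_j^2)}{\omega_j\omega_l(\omega_j+\omega_l)}\,\dd t,\qquad\omega_j=(\lambda^2+\eps^2\hat m_j^2)^{1/2}.
\end{equation}
By Eq.\,(\ref{Gap}) this is bounded away from zero, uniformly in $\eps$. Thus $a_i=W_{jl}\,p_i/[p\cdot(y_j-y_l)]$ is a symbol, and $W_{jl}=y_j^ia_i-a_iy_l^i$. The product rule and Eq.\,(\ref{Position}) now yield
\begin{equation}\label{Far}
I_{jl}=\eps^{-2}\big\langle w_j,[x^i,\Op(a_i)]\,w_l\big\rangle+O(\sigma/\eps^2+\eps^2)=O(\sigma/\eps^2+\eps^2),
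\end{equation}
because the commutator is $O(h)$. This bound holds for every $\Phi\ge1$.

\subsection{The transition probability}
We combine these estimates in three ranges of $\Phi$, using $\sqrt h\le\frac43\sigma/\sqrt h$. For $\Phi\le h^{-1/4}$, Eq.\,(\ref{Moderate}) is $O(\eps+\sigma/\sqrt h)$. For $\Phi\ge h^{-1/4}$, the remainders $\Phi^{-2}$ in Eqs.\,(\ref{Ijl}) and (\ref{I0}) are at most $\sqrt h$, and Eq.\,(\ref{Diag}) controls the diagonal terms. If moreover $\Phi\le h^{-1/2}$, we use Eq.\,(\ref{Middle}), in which $\Phi\sigma\le\sigma/\sqrt h$. If $\Phi\ge h^{-1/2}$, we use Eqs.\,(\ref{IBP}) and (\ref{Far}), in which $\sigma/\eps^2\le\sigma/\sqrt h$. We have proved our first result.

\medskip\noindent\textbf{Result I.} \emph{Under the assumptions of Sec.\,\ref{sec:Setup}, the estimate (\ref{Moderate}) holds for every mass matrix. If the masses do not cross, then for all $0<h,\eps\le1$ and all wavepackets (\ref{Initial}),}
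\begin{equation}\label{Uniform}
\big|\mathcal P_{\alpha\to\beta}-\mathcal P^{\rm ray}_{\alpha\to\beta}\big|\le C\left(\eps+\frac{\sigma}{\sqrt h}\right).
\end{equation}

This is Eq.\,(\ref{Main}). For $\bar E=1\,$MeV and $T$ equal to one astronomical unit, the Fresnel length $\sqrt{T/\bar E}$ is about $17\,$cm. With $\bar m=0.05\,$eV and $\sigma_x=10^{-8}\,$cm, the two small parameters are $5\times10^{-8}$ and $6\times10^{-10}$.

Note that $\mathcal P^{\rm ray}$ depends on the wavepacket only through $|f|^2$. The equivalence between wavepacket separation and momentum averaging \cite{KNW,Stodolsky} thus survives in time-dependent backgrounds, for wavepackets smaller than the Fresnel length. For $\chi=1$ the ray probabilities add up to one, so unitarity is preserved, as argued in Ref.\,\cite{HSF}.

The proof also says when coherence is lost. Equations (\ref{Ijl}), (\ref{Diag}), (\ref{Far}) and (\ref{Weights}) give, for masses that do not cross,
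\begin{equation}\label{Incoherent}
\mathcal P_{\alpha\to\beta}=\int\dd^3p\,|f|^2\chi(x_B)\sum_j|U_{\beta j}(B)|^2|U_{\alpha j}(A)|^2+O\Big(\eps+\frac{\sigma_x\bar E^2}{\bar m^2T}\Big),
\end{equation}
where $U$ diagonalizes $MM^\dagger$ at the indicated event. For $\Phi<1$ this is trivially true, since the remainder is then at least of order one.

\section{Two-flavor neutrinos with a universal coupling}\label{sec:Two}

\subsection{Oscillation and coherence lengths}
When $\Omega_j=\Omega$ and $U$ is constant, Eq.\,(\ref{Ray}) gives the $j$-th mass eigenstate the phase $\frac12m_j^2\int\Omega^2\dd s$, in any spacetime. To compare with Ref.\,\cite{HSF}, return to physical units and take the metric
\begin{equation}
-\mathcal A(r)\,\dd t^2+\mathcal B(r)\,\dd r^2+r^2\dd\Sigma^2,
\end{equation}
with $\dd\Sigma^2$ the metric of the unit sphere. A radial ray with Killing energy $E$ has $\dd r/\dd s=E/\sqrt{\mathcal{AB}}$. Its phases therefore involve the length
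\begin{equation}\label{J2}
\mathcal J_2=\int_{r_A}^{r_B}\Omega^2\big(\phi(t(r),r)\big)\sqrt{\mathcal{AB}}\;\dd r,\qquad t(r)=\int_{r_A}^r\sqrt{\mathcal B/\mathcal A}\;\dd r'.
\end{equation}
For a normalized energy spectrum $\varrho(E)$ and a mixing angle $\theta$, the radial rays give
\begin{equation}\label{TwoFlavor}
\mathcal P^{\rm ray}_{e\to\mu}=\frac12\sin^22\theta\left[1-\int\dd E\,\varrho(E)\cos\frac{\Delta m^2\mathcal J_2}{2E}\right].
\end{equation}
If the source sits at a regular center of symmetry, all rays are radial. With $\chi=1$, Eq.\,(\ref{TwoFlavor}) is then the whole of Eq.\,(\ref{Pray}), and Result I applies to it directly.

Equation (\ref{TwoFlavor}) is the flat-spacetime formula with the distance replaced by $\mathcal J_2$, \emph{whatever the spectrum}. For a narrow Gaussian spectrum of mean $\bar E$ and width $\sigma_E$, linearizing $1/E$ about $\bar E$ turns the integral into
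\begin{equation}\label{Gaussian}
\cos\left(\frac{2\pi\mathcal J_2}{L_{\rm osc}}\right)\exp\left(-\frac{\mathcal J_2^2}{L_{\rm coh}^2}\right),\qquad L_{\rm osc}=\frac{4\pi\bar E}{|\Delta m^2|},\qquad L_{\rm coh}=\frac{2\sqrt2\,\bar E^2}{|\Delta m^2|\,\sigma_E}.
\end{equation}
The coupling thus rescales the oscillation length and the coherence length by the same factor. What it preserves is the number of visible oscillations.

The phase agrees with that of Refs.\,\cite{Damped,Screening}. In Ref.\,\cite{HSF} the phase contains $\mathcal J=\int\Omega\sqrt{\mathcal{AB}}\,\dd r$ instead, and the damping contains $L=r_B-r_A$. For constant $\Omega$ the two phases agree after the energy is redefined, but in general they do not. As an example, take flat spacetime, with $\Omega=1$ near both ends of the path and $\Omega=\Omega_*$ over a fraction $\nu$ of it. Neglecting the transition layers,
\begin{equation}
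\mathcal J=L\,[1+\nu(\Omega_*-1)],\qquad\mathcal J_2=L\,[1+\nu(\Omega_*^2-1)].
\end{equation}
The damping exponent is multiplied by $[1+\nu(\Omega_*^2-1)]^2$, although nothing has changed at the source or at the detector.

The discrepancy comes from the conserved energy. Reference \cite{HSF} takes $m\mathcal A\,\dd t/\dd\tau$ to be constant, with $\tau$ the proper time of $g_{\mu\nu}$. This is true on a geodesic of $g_{\mu\nu}$, but a conformally coupled particle follows an extremal of $\int\Omega m\,\dd\tau$. In a static field its conserved energy is $\Omega m\mathcal A\,\dd t/\dd\tau$. For the chameleon, where $\ln\Omega$ is linear in $\phi$, the length $\mathcal J_2$ is obtained from the closed form for $\mathcal J$ in Ref.\,\cite{HSF} by doubling the coupling constant.

\subsection{Sharpness of the estimate}
Return to the units of Sec.\,\ref{sec:WP}. Take flat spacetime, $\chi=1$, $\theta=\pi/4$ and constant masses $\hat m_1^2=0$, $\hat m_2^2=1$. Choose $\eps=h^{1/4}$, so that $\Phi=h^{-1/2}$. The symbol $K$ now depends on $p$ only, and Eq.\,(\ref{Reduced}) is solved exactly. The relative phase of the two mass eigenstates is
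\begin{equation}
\frac{\Phi}{|p|+\sqrt{|p|^2+\eps^2}}=\varphi-\frac{1}{8|p|^3}+O(\eps^2),\qquad\varphi=\frac{\Phi}{2|p|}.
\end{equation}
Fix a smooth admissible profile $f_0$. Let $f$ be the normalized multiple of $f_0\,(1+\delta e^{i\varphi})$, with $h^{1/4}\le\delta\le1$. For small $h$, Eq.\,(\ref{Size}) shows that $\sigma/\sqrt h$ lies between two positive multiples of $\delta$. Equation (\ref{PReduced}) gives
\begin{equation}
\mathcal P_{e\to\mu}-\mathcal P^{\rm ray}_{e\to\mu}=\frac12\int\dd^3p\,|f|^2\left[\cos\varphi-\cos\Big(\varphi-\frac1{8|p|^3}\Big)\right]+O(h^{1/4}).
\end{equation}
Here $|f|^2$ is proportional to $|f_0|^2(1+\delta^2+2\delta\cos\varphi)$. The terms that oscillate with $\varphi$ or $2\varphi$ are $O(1/\Phi)$ after an integration by parts, which leaves
\begin{equation}
\mathcal P_{e\to\mu}-\mathcal P^{\rm ray}_{e\to\mu}=\frac{\delta}{2(1+\delta^2)}\int\dd^3p\,|f_0|^2\left(1-\cos\frac1{8|p|^3}\right)+O(h^{1/4}).
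\end{equation}
The integral is a positive constant. For $\delta\gg h^{1/4}$ the error is therefore at least a fixed multiple of $\sigma/\sqrt h$, and this is much larger than $\eps$. The second term of Eq.\,(\ref{Uniform}) is thus optimal. At $\delta=1$ the error is of order one, so the ray formula can indeed fail at the Fresnel length.

\section{Non-universal conformal couplings}\label{sec:NonUniv}

\subsection{Constant mixing matrix}
For different factors $\Omega_j$ and a constant $U$, Eq.\,(\ref{Ray}) gives
\begin{equation}\label{NonUniv}
|S_{\beta\alpha}|^2=\sum_{j,l}U^*_{\alpha j}U_{\beta j}U_{\alpha l}U^*_{\beta l}\exp\left[-\frac i2\int\big(m_j^2\Omega_j^2-m_l^2\Omega_l^2\big)\dd s\right].
\end{equation}
Every phase is inversely proportional to the energy. The phase of Ref.\,\cite{HSF} contains in addition the energy times $\int(\Omega_j-\Omega_l)\sqrt{\mathcal B/\mathcal A}\,\dd r$. Result I excludes this term. It would also survive for massless neutrinos, for which the $\Omega_j$ drop out of Eq.\,(\ref{Dirac}).

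If the masses cross, there may be no coherence length at all. Take two flavors in flat spacetime with $\chi=1$, $\sin2\theta\ne0$, a fixed smooth $f$, and
\begin{equation}
\hat m_1^2=2,\qquad\hat m_2^2=2+\cos2\pi t.
\end{equation}
Let $h\to0$ with $1\ll\Phi\ll h^{-1/2}$, so that the bound (\ref{Moderate}) tends to zero. At $t=\frac14$ the relative phase is $\Phi/(4\pi|p|)$, and $\mathcal P_{e\to\mu}$ tends to its incoherent value $\frac12\sin^22\theta$. At $t=1$ the phase vanishes for all momenta, and $\mathcal P_{e\to\mu}\to0$. The wavepackets have separated and then recombined. A similar catching up is known to occur in matter \cite{Kersten}.

The same example shows that Eq.\,(\ref{Gap}) cannot simply be dropped from Result I. At $t=1$ we have $\mathcal P^{\rm ray}_{e\to\mu}=0$. With $\eps=h^{1/4}$, however, Eq.\,(\ref{PReduced}) gives
\begin{equation}
\lim_{h\to0}\mathcal P_{e\to\mu}=\sin^22\theta\int\dd^3p\,|f|^2\sin^2\frac{1}{32|p|^3}>0,
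\end{equation}
while the right-hand side of Eq.\,(\ref{Uniform}) tends to zero.

\subsection{Field-dependent mixing matrix}
We now ask which probabilities can arise when $M(\phi)$ is arbitrary. Fix a null ray and let $E$ be the energy at the source, in physical units. The parameter $\ell=Es$ runs over an interval $[0,L]$ that does not depend on $E$. With $\xi=1/E$ and $H=\frac12MM^\dagger$, the ray equation is
\begin{equation}\label{Canonical}
i\partial_\ell S=\xi H(\ell)S,\qquad P_\beta(\xi)=|S_{\beta\alpha}(L,\xi)|^2.
\end{equation}
For antineutrinos $H$ is replaced by its complex conjugate, so their probabilities are the values of the same functions at $-\xi$. We call the integral over $\ell$ of the difference between the largest and the smallest eigenvalue of $H$ the \emph{total splitting}.

Suppose that the total splitting is at most $\tau>0$. Subtract from $H$ the mean of its two extreme eigenvalues, which changes $S$ only by a phase. The new matrix $H'$ has $\int\|H'\|\dd\ell\le\tau/2$. The corresponding solution $S'$ is an entire function of $\xi$, with $\|S'\|\le e^{\tau|{\rm Im}\,\xi|/2}$. Therefore $P_\beta(\xi)=S'_{\beta\alpha}(\xi)\,S'_{\beta\alpha}(\xi^*)^*$ is entire and bounded by $e^{\tau|{\rm Im}\,\xi|}$. By the Paley--Wiener--Schwartz theorem, and by unitarity on the real axis, we obtain the conditions
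\begin{equation}\label{Conditions}
P_\beta\ge0,\qquad\sum_\beta P_\beta=1,\qquad P_\beta(0)=\delta_{\alpha\beta},\qquad{\rm supp}\,\widehat P_\beta\subset[-\tau,\tau],
\end{equation}
where $\widehat P_\beta$ is the Fourier transform in $\xi$, taken as a distribution.

We now show that there is no other restriction. The argument adapts to probabilities the factorization of lossless polynomial vectors, which is familiar from filter theory \cite{Vaidyanathan} and quantum signal processing \cite{Haah}. Its counterpart for entire matrix functions is due to Potapov \cite{Potapov}.

Let continuous functions $P_\beta$ satisfy Eq.\,(\ref{Conditions}). For an integer $d\ge1$ put $\Delta=\tau/d$, and form Levitan's periodic approximations \cite{Achieser}
\begin{equation}
P^{(d)}_\beta(\xi)=\sum_{m\in\mathbb Z}(kP_\beta)\Big(\xi+\frac{2\pi m}{\Delta}\Big),\qquad k(\xi)=\left[\frac{\sin(\Delta\xi/2)}{\Delta\xi/2}\right]^2.
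\end{equation}
The translates of $k$ in this sum add up to one, and all but one vanish at $\xi=0$. Hence the $P^{(d)}_\beta$ satisfy the first three conditions (\ref{Conditions}), and
\begin{equation}\label{Levitan}
|P_\beta^{(d)}(\xi)-P_\beta(\xi)|\le1-k(\xi)\le\frac{\tau^2\xi^2}{12d^2}.
\end{equation}
The Fourier coefficients of $P^{(d)}_\beta$ are proportional to the values of $\widehat{kP_\beta}$ at the multiples of $\Delta$. This transform is continuous and is supported in $[-\tau-\Delta,\tau+\Delta]$. Thus $P^{(d)}_\beta$ is a nonnegative trigonometric polynomial of degree at most $d$ in $z=e^{-i\Delta\xi}$. By the Fej\'er--Riesz theorem it equals $|b_\beta(z)|^2$, with $b_\beta$ an ordinary polynomial of degree at most $d$.

The vector $b(z)=\sum_{m=0}^dc_mz^m$ with components $b_\beta$ has unit length for $|z|=1$, and after a constant rephasing $b(1)=e_\alpha$. The coefficient of $z^d$ in $b^\dagger b=1$ gives $c_0^\dagger c_d=0$. Let $Q$ be the orthogonal projector on $c_d$, with $Q=0$ if $c_d=0$. Then $(1-Q+z^{-1}Q)\,b$ is a polynomial of degree at most $d-1$, again of unit length and equal to $e_\alpha$ at $z=1$. Repeating this step $d$ times, and using $1-Q+zQ=e^{-i\Delta\xi Q}$, we find projectors $Q^{(1)},\dots,Q^{(d)}$ such that
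\begin{equation}
b=e^{-i\Delta\xi Q^{(d)}}\cdots e^{-i\Delta\xi Q^{(1)}}e_\alpha.
\end{equation}
The functions $P_\beta^{(d)}$ are therefore produced by the profile $H_d$ that equals $(\tau/L)Q^{(m)}$ on the $m$-th of $d$ equal layers.

Since $0\le H_d\le\tau/L$, a subsequence of the $H_d$ converges weakly to a measurable profile $H$ with $0\le H\le\tau/L$. Its total splitting is at most $\tau$. For fixed $\xi$, the corresponding solutions $S_d$ are uniformly Lipschitz in $\ell$, so a further subsequence converges uniformly. We can then pass to the limit in $S_d=1-i\xi\int_0^\ell H_dS_d\,\dd\ell'$, and the limit is the unique solution for $H$. By Eq.\,(\ref{Levitan}), $H$ produces exactly the functions $P_\beta$. This proves our second result.

\medskip\noindent\textbf{Result II.} \emph{Let $\tau>0$ and let the number of flavors be arbitrary. Continuous functions $P_\beta(\xi)$ on the real line are the ray probabilities (\ref{Canonical}) of a bounded measurable profile $H\ge0$ with total splitting at most $\tau$ if and only if they satisfy Eq.\,(\ref{Conditions}). In particular, the least total splitting that produces a given spectrum equals its bandwidth in $1/E$.}

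\medskip
Smoothing the profile constructed above preserves $0\le H\le\tau/L$, and approximates the $P_\beta$ uniformly on bounded intervals of $\xi$. After a positive multiple of the identity is added, $M=(2H)^{1/2}$ is smooth. It can be written as a function of any scalar field whose derivative along the ray does not vanish. Every spectrum allowed by Eq.\,(\ref{Conditions}) is thus a limit of spectra of smooth couplings, to which Eq.\,(\ref{Moderate}) applies.

Note that $\|S'-1\|\le\tau|\xi|/2$, which gives $P_\beta\le\tau^2/4E^2$ for $\beta\ne\alpha$. No coupling of this kind can sustain flavor conversion at high energy. Note also that for a constant mixing matrix, Eq.\,(\ref{NonUniv}) confines $\widehat P_\beta$ to at most $n(n-1)+1$ points. Any further frequency signals a mixing matrix that varies along the ray. For instance, with two flavors both
\begin{equation}
P_\mu=1-\left[\frac{\sin(\tau\xi/2)}{\tau\xi/2}\right]^2\qquad\text{and}\qquad P_\mu=\frac12\sin^2\frac{\tau\xi}{4}\left(1+\sin\frac{\tau\xi}{2}\right)
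\end{equation}
can be realized for an initial electron flavor. The first tends to complete conversion at low energy, and the second distinguishes neutrinos from antineutrinos.

\section{Conclusion and discussion}\label{sec:Conclusion}
We have derived the flavor transition probability of conformally coupled neutrinos from the Dirac equation, for time-dependent fields and spacetimes without symmetry. For masses that do not cross, the momentum-averaged ray formula holds for any number of oscillations when the wavepacket is smaller than the Fresnel length, and the dependence of the error on the size of the wavepacket is optimal. The result confirms the unitarity found in Ref.\,\cite{HSF} and the quadratic phase found in Refs.\,\cite{Damped,Screening}. It also shows that the coherence length is not preserved. For general matrix couplings, we found that a limit on the bandwidth in $1/E$ is the only restriction on the spectrum beyond unitarity and the absence of conversion at infinite energy.

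Our analysis has limits. The constant $C$ is uniform for a background that is fixed in units of the time of flight, but we have not computed it. Our bound on it deteriorates when the background has features, such as a thin shell, that are much shorter than the baseline. We do not claim that the term $\bar m/\bar E$ is optimal. The scalar field is classical and prescribed, and the weak interaction with matter is omitted. Production is described by an initial state and detection by a smooth acceptance at a fixed time, so we do not resolve the interference fringes between different lensed rays.

\appendix
\section{Propagation of observables by the massless equation}\label{app:Egorov}
To prove Eq.\,(\ref{Egorov}), write $a_t=a\circ F_t^{-1}$, so that $\partial_ta_t+\{\lambda,a_t\}=0$. We look for a symbol $c$, supported in a shell, such that $\mathcal O=\Op(a_t\Pi+hc)$ obeys
\begin{equation}\label{Heisenberg}
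\partial_t\mathcal O+\frac ih\big[\Op(D+hb_L),\mathcal O\big]=O(h).
\end{equation}
Then $V^\dagger\mathcal OV$ is constant up to $O(h)$, which is Eq.\,(\ref{Egorov}).

Since $D$ commutes with $a_t\Pi$, the product rule shows that the left-hand side of Eq.\,(\ref{Heisenberg}) is $\Op(Z+i[D,c])+O(h)$, with
\begin{equation}
Z=\partial_t(a_t\Pi)+\tfrac12\big(\{D,a_t\Pi\}-\{a_t\Pi,D\}\big)+ia_t[b_L,\Pi].
\end{equation}
Every first derivative of the projector satisfies $\partial\Pi=\Pi\,\partial\Pi+\partial\Pi\,\Pi$. It is therefore off-diagonal with respect to $\Pi$, and it anticommutes with $2\Pi-1$. Substituting $D=\lambda(2\Pi-1)$, we find
\begin{equation}
\{D,\Pi\}=\{\Pi,D\},\qquad\tfrac12\big(\{D,a_t\}\Pi+\Pi\{D,a_t\}\big)=\{\lambda,a_t\}\Pi+\lambda\{\Pi,a_t\}.
\end{equation}
It follows that
\begin{equation}
Z=\big(\partial_ta_t+\{\lambda,a_t\}\big)\Pi+a_t\,\partial_t\Pi+\lambda\{\Pi,a_t\}+ia_t[b_L,\Pi].
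\end{equation}
The first term vanishes and the others are off-diagonal, so $[D,[D,Z]]=4\lambda^2Z$. The choice $c=i[D,Z]/4\lambda^2$ then gives $Z+i[D,c]=0$, as required.

\section{The adiabatic symbols}\label{app:Adiabatic}
We use the standard adiabatic expansion, whose leading term is Kato's transport \cite{Kato,PST}. All equations below are ordinary differential equations in $t$, with $(x,p)$ as parameters and $p$ in the support of $\zeta$. There the projectors $Q_j$ and the inverse gaps $(K_l^0-K_j^0)^{-1}$ have bounded derivatives, by Eq.\,(\ref{Gap}).

For $a=0,1,2$ in turn, set $R_j^{(a)}=R_{j\parallel}^{(a)}+R_{j\perp}^{(a)}$, where
\begin{equation}
R_{j\perp}^{(0)}=0,\qquad R_{j\perp}^{(a)}=\sum_{l\ne j}\frac{Q_l\,i\partial_tR_j^{(a-1)}}{K_l^0-K_j^0}\quad(a\ge1),
\end{equation}
and where $R_{j\parallel}^{(a)}$ solves the linear problem
\begin{equation}
\partial_tR_{j\parallel}^{(a)}=\dot Q_j\big(R_{j\parallel}^{(a)}+R_{j\perp}^{(a)}\big),\qquad R_{j\parallel}^{(a)}\big|_{t=0}=Q_j\Big(\delta_{a0}\,\zeta-\sum_lR_{l\perp}^{(a)}\Big)\Big|_{t=0}.
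\end{equation}
These are symbols, independent of $h$ and $\eps$ and supported where $\zeta$ is. The initial values give $\sum_jR_j=\zeta$ at $t=0$.

We have $Q_jR_{j\perp}^{(a)}=0$ and $Q_j\dot Q_jQ_j=0$. The matrix $G=(1-Q_j)R_{j\parallel}^{(a)}$ therefore obeys $\dot G=-Q_j\dot Q_jG$. It vanishes at $t=0$, hence at all times, and so $Q_jR_j^{(a)}=R_{j\parallel}^{(a)}$. Differentiating this identity gives $Q_j\partial_tR_j^{(a)}=0$. Together with the definition of $R_{j\perp}^{(a+1)}$, this yields
\begin{equation}
i\partial_tR_j^{(a)}=(K^0-K_j^0)R_j^{(a+1)}\qquad(a=0,1).
\end{equation}
Since also $(K^0-K_j^0)R_j^{(0)}=0$, the left-hand side of the first relation (\ref{Adiabatic}) equals $i\Phi^{-2}\partial_tR_j^{(2)}$. This proves Eq.\,(\ref{Adiabatic}).

Finally, $Q_jR_j^{(0)}=R_j^{(0)}$ and $Q_j\partial_tR_j^{(0)}=0$ imply that $R_j^{(0)\dagger}R_j^{(0)}$ keeps its initial value $\zeta^2Q_j|_{t=0}$. As $Q_j$ has rank one, we get at $t=1$, for $x=0$ and $p$ in the support of $f$,
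\begin{equation}\label{Weights}
\big|e_\beta^\dagger R_j^{(0)}e_\alpha\big|^2=|U_{\beta j}(B)|^2\,|U_{\alpha j}(A)|^2.
\end{equation}
The higher-order symbols change $I^0_{jj}$ by $O(1/\Phi)=O(\sigma/\eps^2)$, which is within the remainder of Eq.\,(\ref{Incoherent}).

\end{document}
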